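\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Heat flow and repeated differentiation: two short proofs]
{Heat flow and repeated differentiation of polynomials: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

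\begin{abstract}
Where does the holomorphic heat flow send the zeros of a polynomial of large degree? Jalowy showed that for i.i.d.\ roots, whose law has a Lipschitz Stieltjes transform and $2+\delta$ logarithmic moments, the limit at small times is an explicit push-forward of the initial law. We give a short deterministic proof that needs no independence, no moments and no compact support. The heat flow is a Gaussian integral over a vertical line, and its inverse is a Gaussian integral over a horizontal line. The triangle inequality in the first integral bounds the limiting potential from above, and the triangle inequality in the second forces equality.

We also give a short proof of the companion theorem on repeated differentiation, with almost sure convergence for every rotationally invariant law.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and conjectures}
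It is easy to see what a differential operator does to the coefficients of a polynomial, and hard to see what it does to the zeros. In large degree one asks a coarser question.
\begin{quote}
\emph{If the zeros of $P_n$ are asymptotically distributed according to $\mu_0$, how are they distributed after running the heat flow, or after many differentiations?}
\end{quote}

Let $P_n$ have degree $n$ and roots $z_1,\dots,z_n$, which may depend on $n$. Put
\[
P_{t,n}:=\exp\Big(-\frac{t}{2n}\partial_z^2\Big)P_n\quad(t\ge0),
\qquad
Q_{t,n}:=\partial_z^{\lfloor tn\rfloor}P_n\quad(0<t<1).
\]
Let $\mu_{t,n}$ and $\nu_{t,n}$ be the uniform probability measures on the zeros of $P_{t,n}$ and $Q_{t,n}$, counted with multiplicity. Weak convergence is written $\Rightarrow$. A probability measure $\mu_0$ on $\C$ has the Stieltjes transform and the transport map
\[
m_0(w):=\int_\C\frac{\mu_0(\dd\zeta)}{w-\zeta},\qquad T_t(w):=w+tm_0(w).
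\]
We also use $B_r:=\{|z|<r\}$, $F_0(r):=\mu_0(B_r)$ and $F^{-1}(u):=\inf\{r\ge0:F(r)\ge u\}$. Two conjectures have guided the subject.

\begin{conjecture}[{short-time part of \cite[Conj.~1.4]{HH}}]
If $\mu_{0,n}\Rightarrow\mu_0$, where $\mu_0$ has compact support and $m_0$ is Lipschitz, then $\mu_{t,n}\Rightarrow(T_t)_\#\mu_0$ for small $t$.
\end{conjecture}

The first results concerned independent coefficients \cite{HHJK} and Gaussian random matrices \cite{Assiotis}. Jalowy \cite[Theorem~1.1]{Jalowy} proved almost sure convergence for i.i.d.\ roots and $t<1/\operatorname{Lip}(m_0)$. He allows unbounded support, provided that $\int\log^{2+\delta}(1+|w|)\,\mu_0(\dd w)<\infty$ for some $\delta>0$. For deterministic polynomials, Vu \cite{Vu} treated elliptic laws, and Hall and Vu \cite[Theorem~1.5]{HV} proved the conjecture. Their theorem assumes compact support, so it does not contain Jalowy's. They also report a preprint of Chandler that claims the conjecture by a reduction to repeated differentiation; we know it only from their account.

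\begin{conjecture}[\cite{HK,OS}]
For i.i.d.\ roots with a rotationally invariant law, $\nu_{t,n}$ converges to the rotationally invariant law given by \eqref{eq:quantiles} below.
\end{conjecture}

Jalowy \cite[Theorem~1.5]{Jalowy} proved this almost surely when $\int|\log|w||^{2+\delta}\mu_0(\dd w)<\infty$. O'Rourke \cite{ORourke} proved it in probability when $\int\log(1+|w|)\,\mu_0(\dd w)<\infty$, and asked whether this condition can be removed.

We give \textbf{short proofs of both main theorems of \cite{Jalowy}, without their moment assumptions}. Our principal subject is the heat flow.

\subsection{Push-forward theorem under heat flow}

\begin{theorem}\label{thm:main}
Let $\mu_0$ be a probability measure on $\C$ such that $m_0$ is Lipschitz with constant $L>0$, and let $0\le t<1/L$. If $\mu_{0,n}\Rightarrow\mu_0$, then
\[
\mu_{t,n}\Rightarrow\mu_t:=(T_t)_\#\mu_0,
\]
and $\mu_t$ has a density bounded by $L/(\pi(1-tL))$. In particular, if $z_1,z_2,\ldots$ are i.i.d.\ with law $\mu_0$, then almost surely $\mu_{t,n}\Rightarrow\mu_t$ for all $0\le t<1/L$.
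\end{theorem}

\begin{remark}[Idea of proof]
Let $U_0$ be the potential of $\mu_0$, let $V$ be a subsequential limit of $\frac1n\log|P_{t,n}|$, and put $H(\xi):=\Re(\xi^2)/2t$. Writing the flow and its inverse as Gaussian integrals and taking absolute values gives
\[
V(z)\le\max_{y\in\R}\big[U_0(w+iy)+H(w+iy-z)\big],\qquad
U_0(w)\le\max_{x\in\R}\big[V(z+x)-H(z+x-w)\big].
\]
If $z=T_t(w)$, the monotonicity of $T_t$ places both maxima at $0$. The two inequalities then say that $V(z)=U_0(w)+H(z-w)$. Cancellation in an oscillatory integral never has to be estimated.
\end{remark}

\begin{remark}[Earlier proofs and credit]\label{rem:credit}
The proof in \cite{Jalowy} derives a self-consistent equation from a leave-one-out recursion, a stability estimate, martingale concentration, truncation and tightness. The first proof in \cite[\S\S2,\,4]{HV} combines the Gaussian norm identity of \cite{Assiotis}, a two-sided Laplace principle and a Legendre-type analysis of a family of maximizers. Of these ingredients we keep only the easy half of the Laplace principle.

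The closest earlier work is the second proof of Hall and Vu. It belongs to a contour method designed for all times \cite[\S5]{HV}. According to their outline, that method proceeds through a minimum--maximum over contours, the selection of a saddle and a good contour, and a local Fourier recovery at the saddle. Thus neither the use of a contour through a saddle (see also \cite{HJK}) nor the idea of inverting the integral is new here. The duality between saddle-shaped weights under the Fourier--Laplace transform is older still, see \cite{Hor97}. Our simplification is to invert \emph{exactly and globally}. For $t<1/L$, one straight line is a good contour for the flow and another is a good contour for its inverse, so the lower bound is the upper bound used a second time.

Subharmonic compactness and a variant of the normalization \eqref{eq:norm} are used in \cite{Vu,HV}. Formula \eqref{eq:Ut} for the limiting potential and the Jacobian identity in Section~\ref{sec:push} are known \cite{HHJK,Jalowy,HV}, and we reprove what we need of them. We do not address the times $t\ge1/L$ treated in \cite{HV}.
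\end{remark}

\subsection{Radial push-forward theorem under repeated differentiation}

\begin{theorem}\label{thm:diff}
Let $z_1,z_2,\ldots$ be i.i.d.\ with a rotationally invariant law $\mu_0$, and let $0<t<1$. Almost surely $\nu_{t,n}\Rightarrow\nu_t$, where $\nu_t$ is rotationally invariant and $F_t(r):=(1-t)\nu_t(B_r)$ satisfies
\begin{equation}\label{eq:quantiles}
F_t^{-1}(u)=\frac{u}{u+t}F_0^{-1}(u+t),\qquad 0<u<1-t.
\end{equation}
If $s_t:=\inf\{r>0:F_0(r)>t\}$ is positive, as it is when $\mu_0(\{0\})=0$, then $\nu_t$ has a density bounded by $1/(2\pi(1-t)ts_t|z|)$.
\end{theorem}

\begin{remark}[Idea of proof]\label{rem:idea2}
Cauchy's estimate bounds $|Q_{t,n}(z)|$ from above, and one monomial in the phases of the roots bounds it from below. The scheme of matching pointwise bounds and the variational formula \eqref{eq:V} are O'Rourke's \cite{ORourke}, who notes that a stronger one-sided concentration inequality would give almost sure convergence. We supply such an inequality in Lemma~\ref{lem:mahler}, an exponential-moment version of Mahler's coefficient bound \cite{Mahler}. The normalization \eqref{eq:norm} removes the moment condition.
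\end{remark}

\section*{Acknowledgements and AI-statement}
This note was written by an AI system. Its debts to earlier work are listed in Remarks~\ref{rem:credit} and~\ref{rem:idea2}. The proofs rely only on textbook results.

\section{Heat flow}\label{sec:heat}

\subsection{Potentials and integral formulas}\label{sec:prelim}
For subharmonic functions $v_n\not\equiv-\infty$ on $\C$, we write $v_n\to v$ in two cases: $v\not\equiv-\infty$ is subharmonic and the convergence is in $\Lloc$, or $v\equiv-\infty$ and the convergence is locally uniform. We use the standard compactness theorem.

\begin{theorem}[{\cite[Theorem~4.1.9]{Hor}}]\label{thm:sub}
Let $v_n\not\equiv-\infty$ be subharmonic on $\C$ and locally uniformly bounded above.
\begin{enumerate}
\item[(a)] Some subsequence converges in the above sense. If $v_n$ tends to a subharmonic $v\not\equiv-\infty$ in distributions, then $v_n\to v$.
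\item[(b)] If $v_n\to v$, then $\limsup_n v_n=v$ almost everywhere, and $\limsup_n\sup_K(v_n+f)\le\sup_K(v+f)$ for every compact $K$ and continuous $f:K\to\R$.
\end{enumerate}
\end{theorem}

Recall also that a subharmonic function is everywhere the limit of its averages over shrinking disks. So if it is at most, or equal to, a continuous function almost everywhere, then it is so everywhere.

Assume $\mu_{0,n}\Rightarrow\mu_0$. Constant factors do not affect zeros, so we normalize
\begin{equation}\label{eq:norm}
P_n(w)=\prod_{j=1}^n\frac{w-z_j}{1+|z_j|},\qquad
U_{t,n}:=\frac1n\log|P_{t,n}|,\qquad
U_0(w):=\int\log\frac{|w-\zeta|}{1+|\zeta|}\,\mu_0(\dd\zeta).
\end{equation}
As a function of $w$, the last integrand is subharmonic and at most $\log(1+|w|)\le|w|$. As an element of $\Lloc$, it depends continuously on $\zeta$ and tends to $0$ as $\zeta\to\infty$. Hence $U_0$ is subharmonic and locally integrable, and $U_{0,n}$ tends to $U_0$ in distributions. Thus
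\begin{equation}\label{eq:initial}
U_{0,n}(w)\le|w|\qquad\text{and}\qquad U_{0,n}\to U_0 .
\end{equation}

For the rest of this section, $m_0$ is $L$-Lipschitz and $0<t<1/L$. Since $2\partial_wU_0=m_0$ in distributions, $U_0$ is $C^1$ with $\dd U_0=\Re(m_0\,\dd w)$.

\begin{lemma}[The flow and its inverse]
With $c_n:=\sqrt{n/(2\pi t)}$, we have for all $w,z\in\C$
\begin{align}
P_{t,n}(z)&=c_n\int_\R P_n(w+iy)\,e^{\frac n{2t}(w+iy-z)^2}\dd y,\label{eq:forward}\\
P_n(w)&=c_n\int_\R P_{t,n}(z+x)\,e^{-\frac n{2t}(z+x-w)^2}\dd x.\label{eq:backward}
\end{align}
Moreover, $U_{t,n}(z)\le|z|+t/2+\log2$.
\end{lemma}

\begin{proof}
Let $N$ be a standard real Gaussian variable. Taylor expansion gives $\E p(z+aN)=\exp(\frac{a^2}2\partial_z^2)p(z)$ for every polynomial $p$ and $a\in\C$. The choices $a=i\sqrt{t/n}$ and $a=\sqrt{t/n}$ give both formulas for $w=z$. By Cauchy's theorem, we may translate the lines of integration. Finally, \eqref{eq:initial} gives $|P_{t,n}(z)|\le\E e^{n|z|+\sqrt{nt}|N|}\le2e^{n|z|+nt/2}$.
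\end{proof}

\subsection{Convergence of the logarithmic potential}
For each $z$, the map $w\mapsto z-tm_0(w)$ is a contraction, so $T_t$ is a bijection of $\C$. It is also monotone:
\begin{equation}\label{eq:monotone}
\Re\big[(T_t(a)-T_t(b))\,\overline{(a-b)}\big]\ge(1-tL)|a-b|^2,\qquad a,b\in\C.
\end{equation}
In particular, $T_t^{-1}$ is Lipschitz with constant $1/(1-tL)$. With $H(\xi)=\Re(\xi^2)/2t$, define
\begin{equation}\label{eq:Ut}
U_t(z):=U_0(w)+H(z-w),\qquad m_t(z):=m_0(w),\qquad\text{where }w=T_t^{-1}(z).
\end{equation}

\begin{prop}\label{prop:conv}
We have $U_{t,n}\to U_t$ in $\Lloc$.
\end{prop}

The proof uses two elementary lemmas, which we verify afterwards.

\begin{lemma}[Laplace upper bound]\label{lem:laplace}
Let $v_n\to v$, with $v_n(z)\le C+|z|$ for all $n$ and $z$. Let $a,b\in\C$ with $|b|=1$, and let $f$ be a real quadratic polynomial with negative leading coefficient. Then
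\[
\limsup_{n\to\infty}\frac1n\log\int_\R e^{n(v_n(a+bx)+f(x))}\dd x\le\max_{x\in\R}\big[v(a+bx)+f(x)\big].
\]
The maximum, which may be $-\infty$, is attained.
\end{lemma}

\begin{lemma}[Two maxima]\label{lem:max}
The function $U_t$ is $C^1$ with $2\partial_zU_t=m_t$. If $z=T_t(w)$ and $x,y\in\R$, then
\begin{align}
U_0(w+iy)+H(w+iy-z)&\le U_t(z),\label{eq:vertical}\\
U_t(z+x)-H(z+x-w)&\le U_0(w),\label{eq:horizontal}
\end{align}
with equality only for $y=0$ and $x=0$, respectively.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
By Theorem~\ref{thm:sub}(a), it suffices to consider a subsequence along which $U_{t,n}\to V$, possibly with $V\equiv-\infty$, and to show that $V=U_t$ almost everywhere. By Theorem~\ref{thm:sub}(b), along this subsequence $\limsup U_{t,n}=V$ and $\limsup U_{0,n}=U_0$ almost everywhere.

\emph{The flow.} Take absolute values in \eqref{eq:forward} with $w=T_t^{-1}(z)$. Lemma~\ref{lem:laplace} and \eqref{eq:vertical} give, for almost every $z$,
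\[
V(z)\le\max_{y\in\R}\big[U_0(w+iy)+H(w+iy-z)\big]\le U_t(z).
\]
Since $U_t$ is continuous, $V\le U_t$ everywhere.

\emph{The inverse flow.} Take absolute values in \eqref{eq:backward} with $z=T_t(w)$. For almost every $w$, Lemma~\ref{lem:laplace} provides an $x\in\R$ for which the first inequality in the chain
\[
U_0(w)\le V(z+x)-H(z+x-w)\le U_t(z+x)-H(z+x-w)\le U_0(w)
\]
holds. The other two are $V\le U_t$ and \eqref{eq:horizontal}. So all three are equalities. The third forces $x=0$, and the second then reads $V(z)=U_t(z)$. As $T_t$ is Lipschitz and onto, the points $z=T_t(w)$ obtained in this way cover almost all of $\C$.
\end{proof}

\subsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
The functions $g_n(x):=v_n(a+bx)+f(x)$ and $g(x):=v(a+bx)+f(x)$ are bounded above by $G(x):=C+|a|+|x|+f(x)$, which tends to $-\infty$ quadratically. So the upper semicontinuous function $g$ attains its maximum. Theorem~\ref{thm:sub}(b), applied to longer and longer segments, gives $\limsup_n\sup g_n\le\max g$. It remains to note that $\int e^{ng_n}\le e^{(n-1)\sup g_n}\int e^G$.
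\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
The $C^1$ function $\Phi(w,z):=U_0(w)+H(z-w)$ has differential
\[
\dd\Phi=\tfrac1t\Re\big[(T_t(w)-z)\,\dd w+(z-w)\,\dd z\big].
\]
The $\dd w$ term vanishes when $z=T_t(w)$. Since $U_t(z)=\Phi(T_t^{-1}(z),z)$ and $T_t^{-1}$ is Lipschitz, $U_t$ is differentiable with
\[
\dd U_t=\tfrac1t\Re\big[(z-T_t^{-1}(z))\,\dd z\big]=\Re(m_t\,\dd z).
\]
Both \eqref{eq:vertical} and \eqref{eq:horizontal} are equalities at $0$, and their left-hand sides have the derivatives
\[
-\tfrac1t\Im\big[T_t(w+iy)-T_t(w)\big]
\qquad\text{and}\qquad
-\tfrac1t\Re\big[T_t^{-1}(z+x)-T_t^{-1}(z)\big].
\]
Apply \eqref{eq:monotone} with $b=w$, first for $a=w+iy$ and then for $a=T_t^{-1}(z+x)$. It shows that both derivatives are strictly positive to the left of $0$ and strictly negative to the right.
\end{proof}

\subsection{The push-forward}\label{sec:push}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
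The measure $\mu_0$ has the density $\rho_0=\frac1\pi\partial_{\bar w}m_0\le L/\pi$, which settles $t=0$. For $t>0$, Proposition~\ref{prop:conv} shows that $\mu_{t,n}=\frac1{2\pi}\Delta U_{t,n}$ converges vaguely to $\frac1{2\pi}\Delta U_t=\frac1\pi\partial_{\bar z}m_t$. Since $m_t$ is Lipschitz with constant $L/(1-tL)$, this measure has a density $\rho_t\le L/(\pi(1-tL))$.

The form $\dd m_t\wedge\dd z$ is $2\pi i\rho_t$ times the area form. By Rademacher's theorem, we may pull it back almost everywhere under the bi-Lipschitz map $z=T_t(w)$. The result is
\[
\dd m_0\wedge(\dd w+t\,\dd m_0)=\dd m_0\wedge\dd w .
\]
This means that $(\rho_t\circ T_t)\det DT_t=\rho_0$ almost everywhere. Here $\det DT_t>0$, because $\|DT_t-I\|\le tL<1$. By the change of variables formula for Lipschitz bijections, $\rho_t$ is the density of $(T_t)_\#\mu_0$. This is a probability measure, so the vague convergence is weak convergence.

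For i.i.d.\ roots, the hypothesis $\mu_{0,n}\Rightarrow\mu_0$ holds almost surely by the strong law of large numbers.
\end{proof}

\section{Repeated differentiation}
From Section~\ref{sec:heat} we use only Theorem~\ref{thm:sub}, \eqref{eq:norm} and \eqref{eq:initial}, none of which needs the Lipschitz assumption.

Write $z_j=r_j\omega_j$, with phases $\omega_j$ that are independent, uniform on the unit circle and independent of the radii $r_j$. We condition on the radii. By the Glivenko--Cantelli and Fubini theorems, we may assume that their empirical distribution functions converge uniformly, and that $\mu_{0,n}\Rightarrow\mu_0$ for almost all phases. By Jensen's formula, $U_0$ is radial and
\begin{equation}\label{eq:U0rad}
U_0(s)=\int\log\frac{\max(s,|\zeta|)}{1+|\zeta|}\,\mu_0(\dd\zeta)
=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\log\frac{\max(s,r_j)}{1+r_j},\qquad s>0.
\end{equation}

\subsection{Convergence of the logarithmic potential}
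Put $k:=\lfloor tn\rfloor$, $V_n:=\frac1n\log|Q_{t,n}/k!|$ and
\begin{equation}\label{eq:V}
V(r):=\inf_{s>r}\big[U_0(s)-t\log(s-r)\big],\qquad r>0.
\end{equation}
As $s$ runs through $(r,\infty)$, the ratio $ts/(s-r)$ decreases strictly and continuously from $\infty$ to $t<1$, while $F_0(s)$ increases to $1$. So there is exactly one $s=s(r)>r$ with
\begin{equation}\label{eq:alpha}
F_0(s)\le\alpha\le F_0(s+),\qquad\text{where }\alpha:=\frac{ts}{s-r}>t.
\end{equation}

\begin{prop}\label{prop:diff}
The infimum in \eqref{eq:V} is attained at $s(r)$, and almost surely $V_n\to V(|\cdot|)$ in $\Lloc$.
\end{prop}

\begin{lemma}[One coefficient suffices]\label{lem:mahler}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $f$ is a polynomial in $n$ variables, of degree at most one in each, and $c\ne0$ is one of its coefficients, then
\[
\P\big(|f(\omega_1,\dots,\omega_n)|\le e^{-\varepsilon n}|c|\big)\le e^{-\eta n}.
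\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
For $|z|\le r<s$, Cauchy's estimate gives $|Q_{t,n}(z)/k!|\le(s-r)^{-k}\sup_{|w|\le s}|P_n(w)|$. So the $V_n$ are locally uniformly bounded above. By \eqref{eq:initial} and Theorem~\ref{thm:sub}(b), almost surely $\limsup V_n(z)\le V(|z|)$ for all $z\ne0$.

Now fix $z$ with $|z|=r>0$, and let $s$ and $\alpha$ be as in \eqref{eq:alpha}. By \eqref{eq:alpha}, we can choose sets $A=A_n$ with
\[
\{j\le n:r_j>s\}\subseteq A\subseteq\{j\le n:r_j\ge s\},\qquad l:=n-|A|=\alpha n+o(n).
\]
View $Q_{t,n}(z)/k!$ as a polynomial in the phases. The coefficient of $\prod_{j\in A}\omega_j$ has modulus
\[
\binom lk r^{l-k}s^{-l}\prod_{j=1}^n\frac{\max(s,r_j)}{1+r_j}=(s-r)^{-k}e^{nU_0(s)+o(n)}.
\]
Here we used \eqref{eq:U0rad} and $\binom lk(1-r/s)^k(r/s)^{l-k}=e^{o(n)}$, which follows from Stirling's formula because $k/l\to t/\alpha=1-r/s$. By Lemma~\ref{lem:mahler} and the Borel--Cantelli lemma, almost surely
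\[
\liminf V_n(z)\ge U_0(s)-t\log(s-r)\ge V(r).
\]
Comparing the two bounds, we see that $s(r)$ attains the infimum and that $V_n(z)\to V(|z|)$ almost surely. By Fubini's theorem, almost surely this holds for almost every $z$. Theorem~\ref{thm:sub} turns this into convergence in $\Lloc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mahler}]
For $0\le\rho\le1$, the variable $X:=\log|1+\rho\omega_1|$ has mean zero. Since $\frac12|1+\omega_1|\le|1+\rho\omega_1|\le2$, we have $\E[X^2e^{|X|/2}]\le C$ with an absolute constant $C$. Taylor's formula gives $\E e^{-\lambda X}\le1+C\lambda^2$ for $0<\lambda\le1/2$. By rotation invariance and symmetry in $a,b\in\C$,
\[
\E|a+b\omega_1|^{-\lambda}\le e^{C\lambda^2}\max(|a|,|b|)^{-\lambda}.
\]
Write $f=a+b\omega_n$, where $a$ and $b$ are polynomials in the other phases. One of them has $c$ as a coefficient, so induction yields $\E|f|^{-\lambda}\le e^{C\lambda^2n}|c|^{-\lambda}$. Markov's inequality gives the claim with $\eta=\lambda\varepsilon-C\lambda^2$, which is positive for small $\lambda$.
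\end{proof}

\subsection{The radial push-forward}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
By Proposition~\ref{prop:diff}, almost surely $\frac{n-k}n\nu_{t,n}=\frac1{2\pi}\Delta V_n$ converges vaguely to the rotationally invariant measure $(1-t)\nu_t:=\frac1{2\pi}\Delta V(|\cdot|)$.

By \eqref{eq:U0rad}, $U_0$ is Lipschitz on every $[r,\infty)$ with $r>0$. Hence $V(r)=\inf_{\rho>0}[U_0(r+\rho)-t\log\rho]$ is locally Lipschitz, and the radial form of the Laplacian gives $F_t(r)=rV'(r)$ for almost every $r$. Fix such an $r$, with $s$ and $\alpha$ as in \eqref{eq:alpha}. The function $U_0(s)-t\log(s-\cdot)$ touches $V$ from above at $r$, so $V'(r)=t/(s-r)$. Therefore
\[
F_t(r)=\alpha-t,\qquad r=s(1-t/\alpha).
\]
Since $F_0(r)\le\alpha\le1$, letting $r\to\infty$ shows that $\nu_t$ has mass one. Thus the convergence is weak.

Let $0<u<1-t$, and let $R$ denote the right-hand side of \eqref{eq:quantiles}. If $F_t(r)\ge u$, then $\alpha\ge u+t$, so $s\ge F_0^{-1}(u+t)$ by \eqref{eq:alpha}, and $r\ge R$. If $F_t(r)<u$, then $\alpha<u+t$, so $s\le F_0^{-1}(u+t)$, and $r\le R$. This holds for almost every $r$ and $F_t$ is monotone, so $F_t^{-1}(u)=R$.

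The density bound now follows as in \cite{Jalowy}. For $0<u<u'<1-t$, formula \eqref{eq:quantiles} gives
\[
F_t^{-1}(u')-F_t^{-1}(u)\ge s_t\Big(\frac{u'}{u'+t}-\frac u{u+t}\Big)\ge ts_t(u'-u).
\]
If $s_t>0$, then $F_t$ is Lipschitz on $[0,\infty)$ with constant $1/(ts_t)$. So $\nu_t$ has the density $F_t'(|z|)/(2\pi(1-t)|z|)$, which obeys the stated bound.
\end{proof}

\end{document}
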